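\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb, palatino}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\par\medskip\noindent}
\newcommand{\pf}{\noindent\textit{Proof.} }

\begin{document}

\title{Wild Orbifold Cohomology as Periodic Cyclic Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranovsky expressed the cyclic homology of $G$-equivariant vector bundles
on a smooth variety through the fixed loci, assuming that $|G|$ is
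invertible in the ground field. We remove this assumption over a perfect
field of characteristic $p$. The fixed loci of the elements of order prime
to $p$ compute periodic cyclic homology if and only if no element of order
$p^2$ has a fixed point. More precisely, a twisted sector of a smooth
separated Deligne--Mumford stack contributes if and only if it contains a
$p$-th power.

We also settle Baranovsky's conjecture on singular schemes. It holds for
periodic coefficients in characteristic zero, and fails in all other
nontrivial cases.
\end{abstract}

\section{Introduction}

Let a finite group $G$ act on a smooth quasiprojective variety $X$ over a
field $k$ of characteristic $p\geq 0$. Keller \cite{Ke} attaches a mixed
complex $C(\mathcal A)$ to an exact category $\mathcal A$, and hence groups
$HC_\bullet(\mathcal A,W)$ to every graded $k[u]$-module $W$. The modules
$k$, $k[u]$ and $k[u,u^{-1}]$ give Hochschild, negative cyclic and periodic
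cyclic homology, written $HH$, $HN$ and $HP$. We call $W$ \emph{periodic}
if $u$ acts on it bijectively. For $|G|$ invertible in $k$, Baranovsky
\cite{Ba} proved that
\begin{equation}\label{bar}
HC_\bullet(Vect_G(X),W)\simeq
\Big(\bigoplus_{g\in G}HC_\bullet(Vect(X^g),W)\Big)_G .
\end{equation}
Over $\mathbb C$ this identifies periodic cyclic homology with orbifold
cohomology. Our aim is to find out how far the two hypotheses, on $|G|$
and on the smoothness of $X$, can be dropped.

When $p$ divides $|G|$ we make two changes to the right hand side. Neither
has any effect when $|G|$ is invertible.
\begin{itemize}
\item Coinvariants are replaced by homotopy invariants $(\ldots)^{hG}$,
taken on the mixed complexes $C(X^g)=C(Vect(X^g))$.
\item The sum is restricted to the set $G_{reg}$ of elements whose order is
invertible in $k$. Their fixed loci are smooth.
\end{itemize}

\begin{theorem}\label{main}
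Let $G$ be any finite group acting on a smooth quasiprojective variety $X$
over a perfect field of characteristic $p>0$. For every graded
$k[u]$-module $W\neq 0$ there is a split surjection
$$
\psi_X: HC_\bullet(Vect_G(X),W)\longrightarrow
HC_\bullet\Big(\Big(\bigoplus_{g\in G_{reg}}C(X^g)\Big)^{hG},W\Big),
$$
compatible with equivariant pullbacks, with the following properties.

(a) If $W$ is periodic, $\psi_X$ is an isomorphism if and only if no
element of order $p^2$ has a fixed point.

(b) If $W$ is not periodic, $\psi_X$ is an isomorphism if and only if no
element of order $p$ has a fixed point.
\end{theorem}

For example, for the symmetric group $S_n$ acting on the $n$-th power of a
variety, the periodic formula holds exactly when $n<p^2$, while
(\ref{bar}) was proved for $n<p$. Perfectness of $k$ cannot be omitted
(Proposition \ref{imperfect}).

We deduce Theorem \ref{main} from a statement about all smooth separated
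Deligne--Mumford stacks, with no condition on the stabilizers (Theorem
\ref{sectors}). The mixed complex has one nonzero factor for each connected
component of the inertia stack. That factor survives in $HP$ if and only
if the component contains a $p$-th power.

For singular $X$, it is conjectured in Section 5 of \cite{Ba} that
(\ref{bar}) holds for all $W$ with coherent sheaves in place of vector
bundles, and with proper pushforwards in place of pullbacks. Our second
result gives the exact range of this conjecture.

\begin{theorem}\label{singular}
Fix a field $k$, a finite group $G\neq 1$ of order invertible in $k$, and a
graded $k[u]$-module $W\neq0$. The following are equivalent.

(a) For all quasiprojective $G$-schemes $X$ there are isomorphisms
$$
\phi_X:\Big(\bigoplus_{g\in G}HC_\bullet(Coh(X^g),W)\Big)_G
\longrightarrow HC_\bullet(Coh_G(X),W)
$$
which commute with equivariant proper pushforwards.

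(b) The field $k$ has characteristic zero and $W$ is periodic.
\end{theorem}

The counterexamples are quadric cones with an isolated singular point.

Formula (\ref{bar}) has been generalized several times.
Arinkin--C\u{a}ld\u{a}raru--Hablicsek \cite{ACH} explained it through
derived fixed loci. Tabuada--Van den Bergh \cite{TV} extended it to
additive invariants, and Halpern-Leistner--Pomerleano \cite{HLP} treated
$HP$ of smooth complex Deligne--Mumford stacks. The most general version
that we know is due to Fu--Porta--Scherotzke--Sibilla \cite{FPSS}. It
allows derived Deligne--Mumford stacks over any ring, and uses a derived
inertia stack. All these results assume that the orders of the stabilizers
are invertible. Getzler--Jones \cite{GJ} treat crossed products
$A\rtimes G$ without that assumption, but for a wild action their perfect
modules form only a part of the equivariant derived category.

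On the singular side, $HP$ in characteristic zero was computed for affine
crossed products in \cite{BDN}, and for coherent sheaves without a group
action by Preygel \cite{Pr}; see also \cite{Ch}, \cite{Kh}. The
implication (b)$\Rightarrow$(a) of Theorem \ref{singular} is close in
spirit to these results. The counterexamples exploit the fact, pointed out
in \cite{FPSS}, that fixed loci in singular schemes can have a nontrivial
derived structure.

The first three steps of our proof of Theorem \ref{sectors} adapt known
arguments: the generation argument of \cite{ELS}, the comparison with loop
stacks of \cite{BFN} and \cite{HSSS}, and the treatment of tame sectors in
\cite{ACH} and \cite{FPSS}. The new part is the analysis of the wild
sectors. It rests on Quillen's nilpotence theorem \cite{QV}, globalized as
in \cite{IZ}. The idea that a conjugacy class disappears from $HP$ when an
Euler class is nilpotent goes back to Burghelea's work on group rings
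\cite{Bu}. The use of the subgroup of order $p$ in the circle is familiar
from Kaledin's work \cite{Ka}.

Section 2 fixes notation. Section 3 proves Theorems \ref{sectors} and
\ref{main}. Section 4 relates them to de Rham cohomology and gives
examples. Section 5 proves Theorem \ref{singular}, and Section 6 contains
some further remarks.

\section{Generalities on Mixed Complexes and Loops}

We identify mixed complexes $(M,b,B)$ with complexes carrying a homotopy
action of the circle $S^1$, see \cite{Ho}. Then
$M^{hS^1}=(M[[u]],b+uB)$, where $u$ has homological degree $-2$, and
$$
HC_\bullet(M,W)=H_\bullet(M[[u]]\otimes_{k[u]}W),\qquad
HP(M)=HN(M)[u^{-1}].
$$
The tensor product agrees with the derived one, since $M[[u]]$ is torsion
free and $W$ has a free resolution of length one.

\begin{lemma}\label{coeff}
Let $W\neq0$. If $W$ is periodic, then $HC_\bullet(M,W)=0$ if and only if
$HP(M)=0$. Otherwise $HC_\bullet(M,W)=0$ if and only if $M$ is acyclic.
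\end{lemma}
\pf A periodic module is a direct sum of shifts of $k[u,u^{-1}]$. If $M$ is
acyclic then so is $M[[u]]\otimes_{k[u]}W$. Conversely, the cone of $u$ on
this complex is $M\otimes_k(k\otimes^L_{k[u]}W)$, and the second factor is
nonzero when $W$ is not periodic. $\square$

\medskip
The mixed complex $C(\mathcal A)$ of a DG category is Morita invariant,
commutes with tensor products and filtered colimits, and takes Verdier
localization sequences to triangles, see \cite{Ke}. All derived categories
carry their standard DG enhancements.

A \emph{stack} will mean a separated Deligne--Mumford stack of finite type
over $k$. It is \emph{tame} if the orders of its geometric stabilizers are
invertible in $k$. We put $C(\X)=C(\Perf(\X))$. This is a commutative
algebra in mixed complexes, in the $E_\infty$ sense. If $\X$ is smooth then
$\Perf(\X)=D^b(Coh(\X))$. If $X$ is smooth and quasiprojective, equivariant
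coherent sheaves have finite resolutions by equivariant bundles, so
$C([X/G])=C(Vect_G(X))$.

The inertia stack $I\X$ classifies pairs $(x,g)$ with $g\in Aut(x)$. Its
connected components are called \emph{sectors}. The identity section is
open and closed because $I\X\to\X$ is unramified and separated. Hence the
order of $g$ is constant on each sector. We call the sector \emph{tame} if
this order is invertible in $k$, and \emph{wild} otherwise. Let $I^t\X$ be
the union of the tame sectors. If $\X$ is smooth then so is $I^t\X$, with
tangent space $T_x^g$ at $(x,g)$: \'etale locally it is the fixed locus of
an automorphism of invertible order.

The loop stack $L\X$ is defined on simplicial commutative $k$-algebras by
$L\X(R)=Map(S^1,\X(R))$. It is the derived fiber product
$\X\times_{\X\times\X}\X$, and its classical truncation is $I\X$. The
circle acts by rotating loops. For an open and closed $Z\subset I\X$ let
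$L_Z\X$ be the corresponding open and closed part of $L\X$. It is preserved
by the circle. Let $L_1\X$ be the part over the identity section. We write
$\OO(\ldots)$ for derived global functions.

Let $C^{et}(\X)$ be the homotopy limit of $C(A)$ over all \'etale maps
$U=\Spec A\to\X$. The map $LU\to L_1\X$ is \'etale with truncation
$U\to\X$, and $\OO(LU)=C(A)$. So \'etale descent gives
\begin{equation}\label{etale}
C^{et}(\X)=\OO(L_1\X),\qquad C^{et}([Y/G])=C^{et}(Y)^{hG}.
\end{equation}

\section{Mixed Complex for a Wild Action}

Theorem \ref{main} will follow from the next statement.

\begin{theorem}\label{sectors}
Let $\X$ be a smooth stack. Assume that $k$ is perfect or that $\X$ is
tame. There is an isomorphism of commutative algebras in mixed complexes
$$
C(\X)\simeq\prod_Z C_Z,\qquad C_Z=\OO(L_Z\X),
$$
where $Z$ runs over the sectors. No factor is acyclic. Moreover:

(a) If $Z$ is tame then $C_Z\simeq C^{et}(Z)$. The resulting projection
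$\psi:C(\X)\to C^{et}(I^t\X)$ commutes with pullbacks.

(b) If $p>0$, then $HP(C_Z)\neq0$ if and only if $Z$ has a geometric point
of the form $(x,h^p)$ with $h\in Aut(x)$.

(c) Let $p>0$ and $W\neq0$. For periodic $W$, the map $\psi$ induces an
isomorphism on $HC_\bullet(-,W)$ if and only if no geometric stabilizer
has an element of order $p^2$. For the other $W$ the same holds with $p$ in
place of $p^2$.
\end{theorem}

Steps 1 and 2 identify $C(\X)$ with $\OO(L\X)$. We cannot quote \cite{BFN}
for this, because the structure sheaf of a wild stack is not a compact
object. Step 3 proves (a), Steps 4 and 5 prove (b), and Step 6 concludes.

\step{Step 1: The K\"unneth Formula}
We first show that the diagonal can be built from exterior products.

\begin{lemma}\label{kunneth}
Under the hypotheses of Theorem \ref{sectors}, the exterior product
$\Perf(\X)\otimes\Perf(\X)\to\Perf(\X\times\X)$ is a Morita equivalence.
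\end{lemma}
\pf A tame stack has finite cohomological dimension, so it is a perfect
stack by Theorem A of \cite{HR}. The lemma is then the K\"unneth theorem
for perfect stacks, Theorem 1.2 of \cite{BFN}. So let $k$ be perfect.

The nerve of an affine \'etale cover of $\X$ consists of affine schemes.
The Eilenberg--Zilber theorem applied to the \v{C}ech complexes gives
$R\Gamma(E)\otimes R\Gamma(F)\simeq R\Gamma(E\boxtimes F)$ for coherent
sheaves, and hence for bounded complexes. This proves full faithfulness.

It remains to show that, for any two stacks $\Y$ and $\Y'$, the exterior
products of coherent sheaves generate $D^b(Coh(\Y\times\Y'))$ as a thick
subcategory. We follow \cite{ELS}. By Noetherian induction assume that this
holds whenever one factor is replaced by a proper closed substack.
Filtering sheaves by powers of ideals, we may assume that $\Y$ and $\Y'$
are reduced. For the same reason, given nonempty open substacks
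$\mathcal U$ and $\mathcal U'$, our thick subcategory contains the kernel
of restriction to $\mathcal U\times\mathcal U'$. This restriction is a
Verdier quotient, and coherent sheaves extend from open substacks. We may
therefore shrink $\Y$ and $\Y'$.

By \cite{LM}, 6.1.1, we may take $\Y=[\Spec A/\Gamma]$ with $\Gamma$
finite, and we may assume that $A^\Gamma$ is a domain. Coherent sheaves are
finite modules over $\Lambda=A\rtimes\Gamma$, which is a finite
$A^\Gamma$-algebra. Spread out the radical of its generic fiber. After
shrinking, we get a nilpotent ideal $J$ such that $S=\Lambda/J$ is an
Azumaya algebra over a reduced center. Since $k$ is perfect, we can shrink
further to make the center smooth. Choose $\Lambda'$ and $S'$ for $\Y'$ in
the same way.

Then $S\otimes S'$ is Azumaya over a smooth algebra, so it has finite
global dimension. It is a quotient of $\Lambda\otimes\Lambda'$ by a
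nilpotent ideal. Thus every finite $\Lambda\otimes\Lambda'$-module lies in
the thick subcategory generated by $S\boxtimes S'$. $\square$

\step{Step 2: Trace of the Monodromy}
For a space $\Sigma$, let $k[\Sigma]$ be the DG category whose objects are
the points of $\Sigma$ and whose morphisms are chains on path spaces. By
Goodwillie \cite{Go}, $C(k[\Sigma])$ is the complex of chains on the free
loop space $L\Sigma$, with the rotation action. Let $R$ be a simplicial
commutative $k$-algebra. Apply $C$ to the evaluation functor
$$
Fun(\Sigma,\Perf(R))\otimes k[\Sigma]\to\Perf(R)
$$
and compose with the multiplication map $C(R)\to R$, which is equivariant
for the trivial action on $R$. By adjunction we get an equivariant map from
$C(Fun(\Sigma,\Perf(R)))$ to the cochains on $L\Sigma$ with values in $R$.
It is natural in $R$ and $\Sigma$. It is a map of commutative algebras,
since both products come from the diagonal of $\Sigma$ and the product of
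$R$. Take $\Sigma=\X(R)$, so that $L\Sigma=L\X(R)$, and let $R$ vary. We
obtain a natural equivariant map of algebras
$$
\chi:C(\X)\to\OO(L\X).
$$

\begin{prop}\label{loops}
The map $\chi$ is a quasiisomorphism.
\end{prop}
\pf We may forget the circle action. Put $\mathcal P=\Perf(\X)$. Let
$e:L\X\to\X$ be evaluation at the base point, and let $\gamma$ be the
monodromy automorphism of the functor $e^*$. The tautological loop is the
Hochschild $0$-chain $t$ of $k[S^1]\simeq k[t,t^{-1}]$, and the shuffle
product with this chain inserts $t$ in the zeroth place. Hence $\chi$ is
induced by the map of $\mathcal P$-bimodules
\begin{equation}\label{mon}
\RHom(E,F)\to\RHom(e^*E,e^*F),\qquad f\mapsto\gamma\circ e^*f,
\end{equation}
followed by the trace.

Let $\Delta$ be the diagonal of $\X$. For $\K\in\Perf(\X\times\X)$ consider
the bimodule
$$
M_\K(E,F)=R\Gamma\big(\X\times\X,(E^\vee\boxtimes F)\otimes\K\big).
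$$
Restriction to the diagonal maps it to
$R\Gamma(\X,E^\vee\otimes F\otimes\Delta^*\K)$. Composing with the traces
$E^\vee\otimes E\to\OO_\X$ gives a natural transformation of exact functors
of $\K$,
$$
\tau_\K:HH(\mathcal P,M_\K)\to R\Gamma(\X,\Delta^*\K).
$$
If $\K=P\boxtimes Q$, then
$M_\K(E,F)=\RHom(E,P)\otimes\RHom(Q^\vee,F)$. By the Yoneda lemma the
source of $\tau_\K$ is then $\RHom(Q^\vee,P)$, and $\tau_\K$ is its usual
identification with $R\Gamma(P\otimes Q)$. By Lemma \ref{kunneth},
$\tau_\K$ is a quasiisomorphism for all $\K$.

Take $\K=\Delta_*\OO_\X$. It is perfect because $\Delta$ is finite and
$\X\times\X$ is smooth. Then $M_\K(E,F)=\RHom(E,F)$, and base change along
the affine map $\Delta$ gives $\Delta^*\K=e_*\OO_{L\X}$. The two projections
of $\X\times_{\X\times\X}\X$ are $e$ and evaluation $e'$ at the opposite
point of the circle. The two half circles give isomorphisms
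$\alpha:e^*\to e'^*$ and $\beta:e'^*\to e^*$ with $\beta\alpha=\gamma$.
Under base change, restriction to the diagonal becomes
$f\mapsto\beta\circ e'^*f\circ\alpha$. By naturality of $\alpha$ this is
the bimodule map (\ref{mon}). Hence $\tau_\K=\chi$. $\square$

\medskip
This gives the product decomposition. A geometric point
$\Spec K\to Z$ gives a unital map $C_Z\to K$, so $C_Z$ is not acyclic. We
also recover the equality $C(Y)=C^{et}(Y)$ for smooth varieties $Y$.

\step{Step 3: The Tame Sectors}
Let $Z$ be a tame sector. Choose $r$, invertible in $k$, such that $g^r=1$
on $Z$. The projection $Z\to\X$ and its tautological automorphism define a
map $Z\times B(\Z/r)\to\X$. Let $\Theta\simeq B(\Z/r)$ be the component of
$LB(\Z/r)$ which corresponds to the standard generator. Passing to loops,
we get $S^1$-equivariant maps
$$
L_1Z\longleftarrow L_1Z\times\Theta\longrightarrow L_Z\X .
$$
The left one is a quasiisomorphism on $\OO(\ldots)$, since $r$ is
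invertible. To prove the same for the right one, it suffices to show that
its restriction $\lambda:L_1Z\to L_Z\X$ to the base point of $\Theta$ is an
equivalence.

On classical truncations $\lambda$ is the identity of $Z$. The tangent
complex of a loop stack at a loop is the cochain complex of $S^1$ with
coefficients in the pulled back tangent bundle. Hence at a geometric point
$(x,g)$ the derivative of $\lambda$ is the inclusion
$$
\big[T_x^g\stackrel{0}{\longrightarrow}T_x^g\big]\ \longrightarrow\
\big[T_x\stackrel{1-g}{\longrightarrow}T_x\big].
$$
It is a quasiisomorphism because $g$ acts semisimply. So the relative
cotangent complex of $\lambda$, which is perfect, vanishes. Being \'etale
and an isomorphism on truncations, $\lambda$ is an equivalence.

By (\ref{etale}) we get $C_Z\simeq C^{et}(Z)$. The construction is
unchanged when $r$ is replaced by an invertible multiple, and for fixed $r$
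it is natural in $\X$. This proves (a).

\step{Step 4: Sectors with a $p$-th Power}
Let $p>0$ and let $\mu\subset S^1$ be the discrete subgroup of order $p$.
The circle bundle $B\mu\to BS^1$ has Euler class $pu=0$. By the Gysin
sequence, restriction $H(M^{hS^1})\to H(M^{h\mu})$ is injective for every
mixed complex $M$. Since $HP(C_Z)$ is the localization of the ring
$HN(C_Z)$ at $u$, we obtain
\begin{equation}\label{nilp}
HP(C_Z)=0\iff u\textrm{ is nilpotent in }
H(C_Z^{h\mu})=H^*([L_Z\X/\mu],\OO).
\end{equation}

Let $K$ be an algebraically closed field over $k$. The group $\mu$ acts
freely on $S^1$, so
$$
L\X(K)^{h\mu}=Map(S^1/\mu,\X(K)).
$$
The forgetful map to $L\X(K)$ is composition with the $p$-fold covering
$S^1\to S^1/\mu$. It sends $(x,h)$ to $(x,h^p)$. Thus \emph{the groupoid
$Z(K)$ has a homotopy fixed point for $\mu$ if and only if it contains a
$p$-th power.}

Such a fixed point gives a map $\Spec K\times B\mu\to[L_Z\X/\mu]$ over
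$B\mu$. The class $u$ is not nilpotent in $H^*(\mu,K)$. Hence
$HP(C_Z)\neq0$ by (\ref{nilp}).

\step{Step 5: Quillen's Theorem and the Remaining Sectors}
Suppose now that no geometric point of $Z$ is a $p$-th power. Put
$\Y=[Z/\mu]$. The map $Z\to\Y$ is a $\mu$-torsor, so $\Y$ is again a
separated Deligne--Mumford stack of finite type. It is the truncation of
$[L_Z\X/\mu]$, so the two have the same \'etale site. We get ring
homomorphisms
$$
H^*(\mu,\F_p)\to H^*_{et}(\Y,\F_p)\to H^*([L_Z\X/\mu],\OO).
$$
By (\ref{nilp}) it suffices to show that $u$ is nilpotent in the middle
ring.

Let $y\in\Y(K)$ be a geometric point, with stabilizer $\Gamma_y$. The
torsor defines a homomorphism $\Gamma_y\to\mu$. We claim that it kills
every element of order $p$. Otherwise it has a section. Since
$\Y(K)$ is the homotopy quotient $Z(K)_{h\mu}$, we would get a section of
$Z(K)_{h\mu}\to B\mu$, that is, a homotopy fixed point in $Z(K)$. This
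contradicts Step 4.

We now use Quillen's theorem \cite{QV}: \emph{a class in the mod $p$
cohomology of a finite group is nilpotent if it vanishes on every
elementary abelian $p$-subgroup.} By the claim it applies to the image of
$u$ in $H^*(\Gamma_y,\F_p)$. The orders of the groups $\Gamma_y$ are
bounded, so there are only finitely many homomorphisms $\Gamma_y\to\mu$ up
to isomorphism. Hence one power $u^N$ vanishes in all the rings
$H^*(\Gamma_y,\F_p)$.

Let $q:\Y\to Y$ be the coarse moduli space. Over the strict henselization
of $Y$ at $y$, the stack $\Y$ is the quotient of a strictly henselian local
scheme by $\Gamma_y$. So the stalk of $R^iq_*\F_p$ at $y$ is
$H^i(\Gamma_y,\F_p)$. It follows that $u^N$ maps to zero in
$H^0(Y,R^{2N}q_*\F_p)$, and lies in the first step $F^1$ of the Leray
filtration. This filtration is multiplicative, so $u^{Nm}\in F^m$.

Finally, $Y$ has finite cohomological dimension for sheaves of
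$\F_p$-modules. Indeed, this dimension is at most one for Noetherian affine
schemes of characteristic $p$ (\cite{SGA}, X.5.1), and $Y$ is built from
affine schemes by finitely many Nisnevich Mayer--Vietoris squares. So
$F^m=0$ for large $m$, in all degrees, and $u$ is nilpotent. This proves
(b).

\step{Step 6: End of the Proof}
The map $\psi$ is the projection onto a direct factor, and the
complementary factor is the product of the $C_Z$ over the wild sectors. A
wild sector exists if and only if some stabilizer has an element of order
$p$. The order of $h^p$ is divisible by $p$ if and only if the order of $h$
is divisible by $p^2$. So a wild sector containing a $p$-th power exists if
and only if some stabilizer has an element of order $p^2$. Now (c) follows
from (b) and Lemma \ref{coeff}.

For $\X=[X/G]$ we have $I^t\X=[(\coprod_{g\in G_{reg}}X^g)/G]$. By
(\ref{etale}), the target of $\psi$ is
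$(\bigoplus_{g\in G_{reg}}C(X^g))^{hG}$. This proves Theorems
\ref{sectors} and \ref{main}. $\square$

\section{De Rham Cohomology and Examples}

\begin{corr}\label{derham}
Let $\X$ be a smooth stack of dimension less than $p$ over a perfect field
of characteristic $p$. If no geometric stabilizer has an element of order
$p^2$, then
$$
HP_n(\Perf(\X))\simeq\bigoplus_{j\equiv n\ (2)}H^j_{dR}(I^t\X).
$$
\end{corr}
\pf For a smooth algebra $A$ of dimension less than $p$, the
Hochschild--Kostant--Rosenberg map
$(a_0,\ldots,a_m)\mapsto\frac1{m!}a_0\,da_1\cdots da_m$, taken to be zero
for $m\geq p$, is a natural quasiisomorphism of mixed complexes
$C(A)\to(\Omega^\bullet_A,0,d)$. Hence $HN_n(C^{et}(I^t\X))$ is the finite
sum $\bigoplus_iH^{2i-n}(I^t\X,\Omega^{\geq i})$. Invert $u$ and apply
Theorem \ref{sectors}(c). $\square$

\bigskip\noindent
\textbf{Example.} A unipotent matrix of size at most $p$ has order dividing
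$p$. So the periodic formula of Theorem \ref{main} holds for every finite
subgroup of $GL_n(k)$ acting on $\mathbb A^n$ with $n\leq p$.

The periodic formula of Theorem \ref{sectors}(c) holds for the moduli
stacks of smooth curves of genus $n\geq2$, and of principally polarized
abelian varieties of dimension $n$, whenever $2n<p(p-1)$. Indeed,
automorphisms act faithfully on the $\ell$-adic $H^1$, with integral
characteristic polynomials of degree $2n$. For an automorphism of order
$p^2$ this polynomial would have a cyclotomic factor of degree $p(p-1)$.

\bigskip\noindent
\textbf{Example.} Let $X$ be a point. The sectors are the conjugacy classes
of $G$. As in \cite{Bu}, the homotopy quotient of the sector of $g$ by the
circle is the classifying space of
$$
\Lambda_g=(Z_G(g)\times\mathbb R)/\langle(g^{-1},1)\rangle,
$$
where $Z_G(g)$ is the centralizer. The class $u$ is the Chern class of the
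character $\Lambda_g\to\mathbb R/\Z$. So this sector contributes
$H^*(B\Lambda_g,k)[u^{-1}]$ to $HP$. For $G=\Z/p$ all $p$ sectors
contribute equally to $HH$, but only the identity contributes to $HP$.

Now let $p=2$, $G=\Z/4$, and let $g$ have order two. Then
$\Lambda_g\simeq\Z/2\times S^1$. Its cohomology is $k[\varepsilon,s]$ with
generators of degrees one and two, and $u=\varepsilon^2$. The sector
contributes $k[\varepsilon^{\pm1},s]$, a ring with a unit of odd degree.
For a nonempty stack $Z'$, the ring $HP(C^{et}(Z'))$ has no such unit,
because a geometric point maps it to $K[u^{\pm1}]$. So this factor is not
of the form $HP(C^{et}(Z'))$, as a graded ring, for any choice of a fixed
locus $Z'$.

\bigskip
Finally we show that Theorem \ref{main}(a) fails over every imperfect
field.

\begin{prop}\label{imperfect}
If $k$ is imperfect, there is an action of $G=\Z/p$ on
$X=\mathbb P^{p-1}$ for which $HP(Vect_G(X))$ and $HP(C(X)^{hG})$ are not
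isomorphic as vector spaces.
\end{prop}
\pf Let $K=k(\alpha)$ with $\alpha^p=a\in k\setminus k^p$. Let $X$ be the
projective space of lines in the $k$-vector space $K$, and let a generator
of $G$ act by $\alpha$. The homology of $C(X)$ is finite dimensional, so
$HP(C(X)^{hG})$ has countable dimension.

Let $\pi:X\to[X/G]$ be the projection and put $E=\pi_*\OO(-1)$. For perfect
$F$, the complex $\RHom(E,F)=\RHom(\OO(-1),\pi^*F)$ has finite dimensional
homology. For $F=E$ it has dimension $p$ and lies in degree zero. A basis
is formed by the first $p$ powers of the endomorphism given by the action
of $\alpha$ on $\OO(-1)$. Its $p$-th power is $a$, so $\RHom(E,E)=K$. The
functors $-\otimes_KE$ and $\RHom(E,-)$ therefore make $C(K)$ a direct
summand of $C([X/G])$.

After the finite extension of scalars to $K$, the algebra $K$ becomes
$K\otimes_kK\simeq K[\Z/p]$. By \cite{Bu}, $HP_0$ of this group algebra has
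the direct summand $\prod_{n\geq0}H_{2n}(\Z/p,K)$, whose dimension is
uncountable. $\square$

\section{Mixed Complex for a Singular Scheme}

In this section we prove Theorem \ref{singular}. Thus $|G|$ is invertible
in $k$ and $X$ is any quasiprojective $G$-scheme. Put
$D(X)=D^b(Coh_G(X))$. For an invariant closed subscheme $Y$, let $D_Y(X)$
consist of the complexes with cohomology supported on $Y$.

\step{Step 1: D\'evissage in Characteristic Zero}
For $G=1$ and $k=\mathbb C$, the next lemma is deduced from \cite{Pr} in
the appendix to \cite{Kh}. We give a direct proof which allows a group
action.

\begin{lemma}\label{devissage}
If $p=0$, the pushforward $D(Y)\to D_Y(X)$ is an isomorphism on $HP$.
\end{lemma}
\pf Call a mixed complex $M$ \emph{$d$-negligible} if $HP(M)=0$ and
$H_i(M)=0$ for $i>d$. This class is closed under extensions. It is also
closed under filtered colimits, because the second condition gives
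$HN_n(M)=H_n(M[u]/u^m)$ for some $m$ depending only on $d-n$.

First suppose that $X=\Spec A$, that $Y=\Spec A_0$ is smooth of dimension
$d$, where $A_0=A/I$, and that all $I^j/I^{j+1}$ are projective over $A_0$.
We show that the cone of $C(D(Y))\to C(D_Y(X))$ is $d$-negligible. Since
$D_Y(X)$ is the colimit of the categories $D(\Spec A/I^j)$, we may assume
that $I$ is nilpotent.

By smoothness and averaging, $A\to A_0$ has an equivariant algebra section.
Put $S=A_0\rtimes G$. This algebra has finite global dimension, so $S$
generates $D(X)$. The bar resolution relative to $A_0$ identifies the
derived endomorphism algebra of this generator with $E\rtimes G$. Here $E$
is the tensor algebra over $A_0$ on $N=Hom_{A_0}(I,A_0)$, placed in
homological degree $-1$, and its differential is dual to the product of
$I$. Pushforward corresponds to the inclusion $S\subset E\rtimes G$.

Let $N_j=Hom_{A_0}(I/I^{j+1},A_0)\subset N$. The differential sends $N_j$
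into $N_{j-1}\otimes N_{j-1}$. Put $N_j$ in filtration degree $3^j$ and $S$
in filtration degree zero. This defines an exhaustive increasing
multiplicative filtration of $E\rtimes G$, which the differential strictly
lowers. The associated graded algebra is a tensor algebra $T=T_S(P)$ with
zero differential. The bimodule $P$ lies in homological degree $-1$, has
positive weights, and is projective on each side.

So $C(E\rtimes G)/C(S)$ has an exhaustive filtration whose quotients are
the parts of $C(T)$ of weight $w>0$. It suffices to show that these are
$d$-negligible. A derivation acts by zero on $HP$, by a homotopy which here
preserves weights \cite{Go}. The Euler derivation acts by $w\neq0$, so each
part has $HP=0$. The exact sequence
$$
0\to T\otimes_SP\otimes_ST\to T\otimes_ST\to T\to0
$$
presents $HH(T)$ as the cone of a map $HH(S,P\otimes_ST)\to HH(S,T)$. The
bimodule $S$ has projective dimension at most $d$, so this cone has no
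homology in degrees above $d$. This proves the special case.

In general we use Noetherian induction on the underlying space of $Y$, for
all $X$ at once. Comparing the inclusions $Y_{red}\subset Y\subset X$, we
may assume that $Y$ is reduced. By generic smoothness and generic freeness,
there is an invariant affine open $X^0\subset X$ such that
$Y^0=Y\cap X^0$ is nonempty and falls under the special case. Put
$Y'=Y\setminus Y^0$. Pushforward maps the localization sequence
$$
D_{Y'}(Y)\to D(Y)\to D(Y^0)\quad\textrm{to}\quad
D_{Y'}(X)\to D_Y(X)\to D_{Y^0}(X^0).
$$
On $HP$ the left map is an isomorphism by induction, since both terms agree
with $HP(D(Y'))$. The right map is an isomorphism by the special case.
Hence so is the middle one. $\square$

\step{Step 2: Construction of the Isomorphism}
The map $X^g\to[X/G]$ has the automorphism $g$. Pushforward along it
therefore defines a functor
$$
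D^b(Coh(X^g))\otimes k[\langle g\rangle]\to D(X),
$$
where the group algebra is viewed as a category with one object. The mixed
complex of this group algebra is quasiisomorphic to the algebra itself, in
degree zero. Its element $g$ gives a map
$\phi_g:C(Coh(X^g))\to C(Coh_G(X))$. These maps are compatible with
conjugation, with proper pushforwards and with localization sequences.
Their sum defines $\phi_X$ on the coinvariants, which are the direct
summand cut out by the averaging idempotent.

Let $p=0$. We show by Noetherian induction that $\phi_X$ is an isomorphism
on $HP$. Apply Lemma \ref{devissage} to $X$, and with the trivial group to
each $X^g$. By the five lemma we may replace $X$ by any nonempty invariant
open subset of $X_{red}$. So we may assume that $X=\Spec A$ is smooth and
that every $X^g$ is open and closed, say $X^g=\Spec e_gA$ for an idempotent
$e_g$.

Now $D(X)=\Perf(A\rtimes G)$, and the functor above comes from the
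inclusion $e_gA\otimes k[\langle g\rangle]\subset A\rtimes G$. On
Hochschild chains,
$$
\phi_g(a_0,a_1,\ldots,a_n)=(a_0\cdot g,a_1,\ldots,a_n).
$$
By Section 3 of \cite{Ba}, a quasiisomorphism in the opposite direction
sends $(a_0\cdot g_0,\ldots,a_n\cdot g_n)$ to the restriction of
$(a_0,g_0(a_1),\ldots,g_0\cdots g_{n-1}(a_n))$ to the fixed locus of
$g_0\cdots g_n$. It is left inverse to $\phi_X$ on Hochschild homology. So
$\phi_X$ is a quasiisomorphism in this case. With Lemma \ref{coeff}, this
proves (b)$\Rightarrow$(a).

\step{Step 3: The Quadric Cone}
Now let $k$ be arbitrary and assume (a). Choose a subgroup $H\subset G$ of
prime order, and a representation $U$ of $H$ with $U^H=0$ and $\dim U\geq2$.
Put $V=U\oplus U^*$, with dual coordinates $x_j,y_j$. Let $Q\subset V$ be
the cone $\sum x_jy_j=0$. For $1\neq h\in H$ the scheme $Q^h$ is the
reduced origin.

Consider the finite equivariant map
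$$
Q'=(H\times Q)\sqcup\{0\}\to Q
$$
and the induced map of $G$-schemes $G\times^HQ'\to G\times^HQ$. On the
fixed scheme of each $g\in G$ the latter has a section. So pushforward is
surjective on the source of $\phi$. By (a) it is surjective on the target.
In other words, the map
\begin{equation}\label{onto}
HC_\bullet(Coh(Q),W)\oplus HC_\bullet(Coh_H(\{0\}),W)\to
HC_\bullet(Coh_H(Q),W),
\end{equation}
given by induction and by pushforward, is onto. We test this on the derived
fixed locus.

Let $\epsilon$ be an invariant exterior variable of homological degree one.
The DG algebra $A=k[V][\epsilon]$ with $d\epsilon=\sum x_jy_j$ resolves
$k[Q]$. Let $i:A\to k[\epsilon]$ set the coordinates to zero. Let
$\mathcal D$ be the derived category of DG $k[\epsilon]$-modules with
finite dimensional total homology, and $\mathcal D_H$ its equivariant
version. Restriction and extension of scalars give functors
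$$
i_*:\mathcal D_H\to D^b(Coh_H(Q)),\qquad
i^*:D^b(Coh_H(Q))\to\mathcal D_H .
$$
The second is well defined because it equals $k\otimes^L_{k[V]}(-)$ on
underlying complexes.

To compute $i^*i_*$, adjoin exterior variables with $d\xi_j=x_j$ and
$d\eta_j=y_j$. The projection $A[\xi,\eta]\to k[\epsilon]$ is a semifree
resolution over $A$. It has the equivariant DG algebra section
$\epsilon\mapsto\epsilon-\sum y_j\xi_j$. So $i^*i_*M$ is
$A[\xi,\eta]\otimes_AM$, regarded as a $k[\epsilon]$-module through this
section. The coordinates act on $M$ by zero, and we get a natural
isomorphism
\begin{equation}\label{self}
i^*i_*M\simeq\bigoplus_m\Lambda^mV^*[m]\otimes M .
\end{equation}

The category $\mathcal D$ is generated by $k$, whose derived endomorphism
algebra is $k[z]$ with $z$ of homological degree $-2$. So $\mathcal D_H$ is
Morita equivalent to $k[z]\otimes k[H]$, and
$$
C(\mathcal D_H)\simeq\bigoplus_{n\geq0}\ \bigoplus_{h\in H}C_{(n)}\cdot h,
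$$
where $C_{(n)}$ is the part of $C(k[z])$ of degree $n$ in $z$. Tensoring
with a representation acts on the summands through its character. By
(\ref{self}) and the self-duality of $V$, the functor $i^*i_*$ acts on
$C_{(n)}\cdot h$ by $\det(1-h\,|\,V)$. This scalar is nonzero for $h\neq1$.

Fix $h\neq1$ and $n\geq1$, and let $\rho$ be $i^*$ followed by the
projection to $C_{(n)}\cdot h$. We have just seen that $\rho$ is a split
surjection. It vanishes on both summands in (\ref{onto}). Indeed, $i^*$
commutes with induction, and induction $\mathcal D\to\mathcal D_H$ lands in
the summands with $h=1$. Pushforward from the origin is the functor given
by $k[H]\subset k[z]\otimes k[H]$, followed by $i_*$. After applying $i^*$
it therefore lands in the summands with $n=0$.

Since (\ref{onto}) is onto, $HC_\bullet(C_{(n)},W)=0$ for every $n\geq1$.
The mixed complex $C_{(n)}$ is quasiisomorphic to the span of $z^n$ and
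$z^{n-1}dz$, with $b=0$ and $B(z^n)=nz^{n-1}dz$. So
$HC_\bullet(C_{(n)},W)$ is, up to shifts, the sum of the kernel and the
cokernel of $nu:W\to W$. Taking $n=1$ shows that $W$ is periodic. Since
$W\neq0$, every $n\geq1$ must be nonzero in $k$. This proves
(a)$\Rightarrow$(b), and Theorem \ref{singular}. $\square$

\section{Concluding Remarks}

The vanishing in Theorem \ref{sectors}(b) passes to other categories. If a
DG category $\mathcal A$ is a module over $\Perf(\X)$, then
$C(\mathcal A)$ is a module over $C(\X)$. So it splits according to the
sectors of $\X$, and the sectors without $p$-th powers contribute nothing
to $HP(\mathcal A)$. This applies to sheaves twisted by a gerbe, and to
perfect or coherent complexes on a singular closed substack of $\X$. We do
not compute the remaining summands in these cases.

Every smooth stack which is not tame has a sector without $p$-th powers:
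take one on which the order of $g$ is divisible by the largest possible
power of $p$. Over a perfect field this sector contributes to $HH$ and not
to $HP$. So the spectral sequence from Hochschild to periodic cyclic
homology of such a stack never degenerates, even if the stack is proper and
lifts to characteristic zero.

Finally, the map $\psi$ respects the products which come from the tensor
product of sheaves. We say nothing about the conjecture of \cite{Ba} on the
orbifold product.

\begin{thebibliography}{HSSS}

\bibitem[ACH]{ACH} D. Arinkin, A. C\u{a}ld\u{a}raru, M. Hablicsek,
Formality of derived intersections and the orbifold HKR isomorphism,
J. Algebra 540 (2019).

\bibitem[Ba]{Ba} V. Baranovsky, Orbifold cohomology as periodic cyclic
homology, Internat. J. Math. 14 (2003), 791--812; arXiv:math/0206256.

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis, D. Nadler, Integral transforms
and Drinfeld centers in derived algebraic geometry, J. Amer. Math. Soc. 23
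(2010).

\bibitem[BDN]{BDN} J. Brodzki, S. Dave, V. Nistor, The periodic cyclic
homology of crossed products of finite type algebras, Adv. Math. 306
(2017).

\bibitem[Bu]{Bu} D. Burghelea, The cyclic homology of the group rings,
Comment. Math. Helv. 60 (1985).

\bibitem[Ch]{Ch} H. Chen, Equivariant localization and completion in cyclic
homology and derived loop spaces, arXiv:1708.06079.

\bibitem[ELS]{ELS} A. Elagin, V. Lunts, O. Schn\"urer, Smoothness of
derived categories of algebras, arXiv:1810.07626.

\bibitem[FPSS]{FPSS} L. Fu, M. Porta, S. Scherotzke, N. Sibilla,
Hochschild--Kostant--Rosenberg isomorphism for derived Deligne--Mumford
stacks, arXiv:2509.00501.

\bibitem[GJ]{GJ} E. Getzler, J. Jones, The cyclic homology of crossed
product algebras, J. Reine Angew. Math. 445 (1993).

\bibitem[Go]{Go} T. Goodwillie, Cyclic homology, derivations, and the free
loopspace, Topology 24 (1985).

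\bibitem[HR]{HR} J. Hall, D. Rydh, Perfect complexes on algebraic stacks,
Compos. Math. 153 (2017).

\bibitem[HLP]{HLP} D. Halpern-Leistner, D. Pomerleano, Equivariant Hodge
theory and noncommutative geometry, arXiv:1507.01924.

\bibitem[Ho]{Ho} M. Hoyois, The homotopy fixed points of the circle action
on Hochschild homology, arXiv:1506.07123.

\bibitem[HSSS]{HSSS} M. Hoyois, P. Safronov, S. Scherotzke, N. Sibilla, The
categorified Grothendieck--Riemann--Roch theorem, arXiv:1804.00879.

\bibitem[IZ]{IZ} L. Illusie, W. Zheng, Quotient stacks and equivariant
\'etale cohomology algebras: Quillen's theory revisited, J. Algebraic Geom.
25 (2016).

\bibitem[Ka]{Ka} D. Kaledin, Spectral sequences for cyclic homology,
arXiv:1601.00637.

\bibitem[Ke]{Ke} B. Keller, On the cyclic homology of exact categories,
J. Pure Appl. Algebra 136 (1999).

\bibitem[Kh]{Kh} A. Khan, The lattice property for perfect complexes on
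singular stacks, arXiv:2308.01617.

\bibitem[LM]{LM} G. Laumon, L. Moret-Bailly, Champs alg\'ebriques,
Springer, 2000.

\bibitem[Pr]{Pr} A. Preygel, Ind-coherent complexes on loop spaces and
connections, Contemp. Math. 643 (2015).

\bibitem[QV]{QV} D. Quillen, B. Venkov, Cohomology of finite groups and
elementary abelian subgroups, Topology 11 (1972).

\bibitem[SGA]{SGA} M. Artin, A. Grothendieck, J.-L. Verdier, Th\'eorie des
topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3, Lecture Notes
in Math. 305.

\bibitem[TV]{TV} G. Tabuada, M. Van den Bergh, Additive invariants of
orbifolds, arXiv:1612.03162.

\end{thebibliography}

\end{document}
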